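# A short proof of the Vatutin–Zheng theorem on subcritical branching processes in a heavy-tailed random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vatutin and Zheng found the survival asymptotics, and the behaviour given survival, of a subcritical branching process in random environment whose logarithmic mean offspring has a regularly varying tail. We give a short, self-contained proof of both results. The sharp upper bound follows from one recursive inequality for the population size. A matching lower bound then yields all the conditional limit theorems at once. No fluctuation theory, local limit theorem or large deviation theorem is used, and several of the original hypotheses turn out to be unnecessary.

## 1. Introduction

### The model

Let $f=f_0,f_1,\dots$ be i.i.d. random probability generating functions, called the environment. Given the environment, the $Z_n$ individuals of generation $n$ reproduce independently, each with generating function $f_n$. Put
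$$
X_n=\log f_{n-1}'(1),\qquad S_n=X_1+\dots+X_n,\qquad \eta_n=\frac{f_n''(1)}{2f_n'(1)^2},\qquad f_{0,n}=f_0\circ\dots\circ f_{n-1},
$$
with $S_0=0$ and $f_{0,0}(s)=s$. Write $X=X_1$ and $A(x)=\mathbf P(X>x)$.

We write $\mathbf P_z$ for the joint law of the environment and the process when $Z_0=z$, and $\mathbf P_z^\pi$ for the conditional law given the environment. The subscript is omitted when $z=1$. Under $\mathbf P_z$, the sequence $(Z_n)$ is a time-homogeneous Markov chain absorbed at $0$. Also $\mathbf E^\pi_z Z_n=ze^{S_n}$.

We make three assumptions.

* **(H1)** $\mathbf EX=-a\in(-\infty,0)$, and $A$ is regularly varying at infinity with index $-\beta$, where $\beta\ge1$.
* **(H2)** $\mathbf P(\eta_0>x)=o(1/\log x)$ as $x\to\infty$.
* **(H3)** As $x\to\infty$, the law of $f(1-e^{-x})$ given $X>x$ converges weakly to the law of a random variable $\gamma$ with $\mathbf P(\gamma<1)>0$.

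Take $\gamma$ independent of the environment, and define
$$
\kappa_j=\mathbf E[1-f_{0,j-1}(\gamma)],\qquad K=\sum_{j\ge1}\kappa_j,\qquad U_n=\min\{j\ge1:X_j>an\}.
$$

**Theorem.** *Assume* (H1)–(H3). *Then the following hold as $n\to\infty$.*

**(a)** *We have $0<K<\infty$ and*
$$\mathbf P(Z_n>0)\sim K\,\mathbf P(X>an).$$

**(b)** *For every $j\ge1$ and every sequence $\delta_n\to0$,*
$$
\mathbf P(U_n=j\mid Z_n>0)\to\frac{\kappa_j}{K},\qquad
\mathbf P\big(Z_{U_n}>e^{(a+\delta_n)n}Z_{U_n-1}\mid Z_n>0\big)\to1 .
$$

**(c)** *Given $Z_n>0$,*
$$
\Delta_n:=\sup_{0\le t\le1}\left|\frac{Z_{[nt]\vee U_n}}{Z_{U_n}\exp(S_{[nt]\vee U_n}-S_{U_n})}-1\right|\to0\quad\text{in probability.}
$$

**(d)** *Suppose also that $\sigma^2=\operatorname{Var}X<\infty$, and let $B$ be a standard Brownian motion. Given $Z_n>0$, the processes*
$$
\zeta_n(t):=\frac{\log(Z_{[nt]\vee U_n}/Z_{U_n})+ant}{\sigma\sqrt n},\qquad 0\le t\le1,
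$$
*converge weakly to $B$ in the Skorokhod space $D[0,1]$. Under the same conditioning, for every $s\in(0,1)$,*
$$
\left(\frac{\log(Z_{[nt]}/Z_{[ns]})+an(t-s)}{\sigma\sqrt n}\right)_{s\le t\le1}\Longrightarrow(B_t-B_s)_{s\le t\le1}\quad\text{in }D[s,1].
$$

For definiteness, set $\Delta_n=1$ and $\zeta_n=0$ when $Z_{n\vee U_n}=0$. By (b), this event has vanishing conditional probability.

### Previous results

Vatutin and Zheng [14] proved these conclusions under stronger hypotheses. Part (a) is their first main theorem. The first limit in (b), together with (c) and (d), is their second. Besides (H1) and (H3), they assume that:

* $\beta>2$ and $\operatorname{Var}X<\infty$;
* $X$ is nonlattice;
* $A(x)-A(x+h)\sim h\beta A(x)/x$ for every $h>0$;
* $\mathbf P(\eta_0>x)=o\big(1/(\log x\,(\log\log x)^{1+\delta})\big)$ for some $\delta>0$.

Their proof decomposes the walk $S$ at its minimum and runs through eleven lemmas. It quotes a first-passage theorem and a local large deviation theorem from [5], a Baxter identity, the Chover–Ney–Wainger theorem [7], Durrett's conditioned limit theorem [8], the Geiger–Kersting formula for the survival probability [11], and a tightness criterion of Aldous [1].

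Xu [15, 16] later studied exponential functionals of Lévy processes and random walks, allowing $\beta>1$. His results cover the survival probability in models where it is such a functional, for example when the offspring laws are geometric. They also rest on fluctuation theory. Bansaye and Vatutin [3] used conditioned random walks to treat the neighbouring regime in which the tail of $X$ has an additional exponential factor. I know of no proof of the full theorem other than the one in [14].

### What is new

The main contribution is the proof. We stop the population process the first time it becomes large, and never condition the walk to stay above a level. This gives the recursion (5) below, which replaces all the fluctuation theory in [14] and produces the constant $K$ directly.

Beyond elementary facts about Markov chains, weak convergence and regular variation, the proof uses only the strong law of large numbers and the inequalities of Markov, Jensen and Doob. Part (d) also uses Donsker's theorem.

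As a by-product, the local condition on $A$, the nonlattice condition and the restriction $\beta>2$ disappear. The condition on $\eta_0$ is weakened, and finite variance is needed only in (d).

The techniques have the following sources. Lemma 1 is Foster's drift argument [10]. The recursion (5) is modelled on the inequalities of Burkholder–Gundy [6] and Hoffmann-Jørgensen [12]. Its consequence (4) is analogous to results of Asmussen [2] and Foss–Zachary [9] on maxima of stopped random walks. The single-jump picture, the replacement of $x$ by $x(1+o(1))$ in (H3), and the use of second moments after the jump come from [14]. Tail estimates related to Lemma 2, for geometric offspring with immigration, appear in [4, 13]. No result of any of these papers is assumed below.

## 2. Two elementary estimates

Put $c_k=\mathbf E[1-\gamma^k]\in(0,1]$ for $k\ge1$. Since $f_{0,j-1}$ is the conditional generating function of $Z_{j-1}$,
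$$
\kappa_j=\sum_{k\ge1}\mathbf P(Z_{j-1}=k)\,c_k,\qquad\text{so}\qquad 0<\kappa_j\le\mathbf P(Z_{j-1}>0).\tag{1}
$$

**Lemma 1.** *We have $\sum_{n\ge0}\mathbf P(Z_n>0)<\infty$. In particular, $0<K<\infty$.*

*Proof.* As $r\downarrow0$, we have $\mathbf E\log(r+e^X)\downarrow-a$. Fix $r>0$ with $\lambda:=-\mathbf E\log(r+e^X)>0$, and let $v(z)=\log(1+z/r)\ge0$. For $z\ge1$, Jensen's inequality given the environment yields
$$
\mathbf E_zv(Z_1)-v(z)\le\mathbf E\log\frac{r+ze^X}{r+z}\le\mathbf E\log(r+e^X)=-\lambda .
$$
For $z=0$ the left side is $0$. Hence $\lambda\mathbf P(Z_n>0)\le\mathbf Ev(Z_n)-\mathbf Ev(Z_{n+1})$. Summing over $n$ bounds the series by $v(1)/\lambda$. ∎

The next lemma identifies $K$. Let
$$
J(x)=\sum_{j\ge1}\mathbf P(Z_j>e^xZ_{j-1})
$$
be the expected number of generations in which the population grows by a factor greater than $e^x$.

**Lemma 2.** *For every fixed $k\ge1$, as $x\to\infty$,*
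$$
\mathbf P_k(Z_1>ke^x,\ X>x)\sim c_kA(x).\tag{2}
$$
*Moreover, $J(x)\sim KA(x)$.*

*Proof.* Let $x>1$ and $x_\pm=x\pm\sqrt x$. Regular variation gives $A(x_\pm)\sim A(x)$ and $e^{-\sqrt x}=o(A(x))$.

Put $\varphi_y(z)=1-(1-e^{-y})^z\in[0,1]$. Since $\mathbf E_k^\pi\varphi_y(Z_1)=1-f(1-e^{-y})^k$, assumption (H3) gives $\mathbf E_k[\varphi_y(Z_1);X>y]\sim c_kA(y)$. Take $y=x_\pm$. The events $\{X>x_\pm\}$ and $\{X>x\}$ differ by a set of probability $o(A(x))$, so
$$
\mathbf E_k[\varphi_{x_\pm}(Z_1);X>x]\sim c_kA(x).\tag{3}
$$
If $z\le ke^x$, then $\varphi_{x_+}(z)\le ze^{-x_+}\le ke^{-\sqrt x}$. If $z>ke^x$, then $1-\varphi_{x_-}(z)\le\exp(-e^{\sqrt x})\le e^{-\sqrt x}$. Thus, for all integers $z\ge0$,
$$
\varphi_{x_+}(z)-ke^{-\sqrt x}\le\mathbf 1\{z>ke^x\}\le\varphi_{x_-}(z)+e^{-\sqrt x},
$$
and (2) follows from (3).

By Markov's inequality given the environment, uniformly in $k\ge1$,
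$$
\mathbf P_k(Z_1>ke^x,\ X\le x)\le\mathbf E[e^{X-x};X\le x]\le e^{-\sqrt x}+A(x_-)-A(x)=o(A(x)).
$$
So the ratio $\mathbf P_k(Z_1>ke^x)/A(x)$ tends to $c_k$, and for large $x$ it is at most $2$ for all $k$. By Lemma 1, dominated convergence and (1),
$$
\frac{J(x)}{A(x)}=\sum_{j,k\ge1}\mathbf P(Z_{j-1}=k)\,\frac{\mathbf P_k(Z_1>ke^x)}{A(x)}\longrightarrow K.\qquad∎
$$

## 3. The upper bound

**Lemma 3.** $\displaystyle\limsup_{n\to\infty}\mathbf P(Z_n>0)/A(an)\le K$.

*Proof.* Fix $b\in(0,a)$. With $\log0=-\infty$, put
$$
Y_j=\log Z_j+bj,\qquad h(x)=\mathbf P(Y_j\ge x\text{ for some }j\ge0).
$$
We shall show that
$$
\limsup_{x\to\infty}h(x)/A(x)\le K.\tag{4}
$$
This suffices. Indeed, $Z_n>0$ implies $Y_n\ge bn$, so $\mathbf P(Z_n>0)\le h(bn)$. Also $A(bn)/A(an)\to(a/b)^\beta$, and we may let $b\uparrow a$.

*Step 1: large climbs are unlikely from every state.* For $z\ge1$, a union bound and Markov's inequality given the environment yield
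$$
\mathbf P_z(Y_m-Y_0\ge y\text{ for some }m)\le\rho(y):=\mathbf E\Big[1\wedge\Big(e^{-y}\sum_{m\ge0}e^{S_m+bm}\Big)\Big].
$$
The series converges almost surely, because $S_m/m\to-a<-b$. Hence $\rho(y)\to0$ as $y\to\infty$.

*Step 2: reaching a high level takes one large step or two climbs.* Fix $\varepsilon\in(0,1/3)$. We claim that for $x\ge b/\varepsilon$,
$$
h(x)\le J\big((1-3\varepsilon)x\big)+\rho(\varepsilon x)\,h(\varepsilon x).\tag{5}
$$
The first term bounds the probability that $Z_j>e^{(1-3\varepsilon)x}Z_{j-1}$ for some $j$. Suppose that there is no such $j$ and that $Y$ reaches the level $x$. Since $Y_0=0$, the stopping time $\nu=\inf\{j:Y_j\ge\varepsilon x\}$ satisfies $1\le\nu<\infty$, and
$$
Y_\nu\le Y_{\nu-1}+(1-3\varepsilon)x+b\le(1-\varepsilon)x.
$$
Therefore $Y_{\nu+m}-Y_\nu\ge\varepsilon x$ for some $m$. By the strong Markov property and Step 1, the probability that $\nu<\infty$ and such an $m$ exists is at most $h(\varepsilon x)\rho(\varepsilon x)$. This proves (5).

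*Step 3: solving the recursion.* Let $u=h/A$. Since $A(\varepsilon x)/A(x)\to\varepsilon^{-\beta}$, Lemma 2 and (5) give
$$
u(x)\le K(1-3\varepsilon)^{-\beta}+o(1)+o(1)\,u(\varepsilon x),\qquad x\to\infty.\tag{6}
$$
On each interval $(0,R]$, the function $u$ is bounded by $1/A(R)$. So (6) provides a constant $C$ such that $u(x)\le C+\frac12u(\varepsilon x)$ for all $x>0$. Taking suprema over $(0,R]$ gives $\sup_{(0,R]}u\le2C$ for every $R$.

Thus $u$ is bounded, and (6) now gives $\limsup_{x\to\infty} u(x)\le K(1-3\varepsilon)^{-\beta}$. Let $\varepsilon\downarrow0$ to obtain (4). ∎

## 4. A large population follows its mean

**Lemma 4.** *For all $b>a$ and $\delta>0$,*
$$
\sup_{z\ge e^{bn}}\mathbf P_z\Big(\max_{m\le n}\Big|\frac{Z_m}{ze^{S_m}}-1\Big|\ge\delta\Big)\to0\qquad(n\to\infty).
$$

*Proof.* For a single ancestor,
$$
\mathbf E^\pi[Z_{m+1}(Z_{m+1}-1)]=e^{2X_{m+1}}\,\mathbf E^\pi[Z_m(Z_m-1)]+e^{S_m}f_m''(1).
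$$
Divide by $e^{2S_{m+1}}$ and sum over $m<n$ to obtain
$$
V_n:=e^{-2S_n}\mathbf E^\pi Z_n^2=e^{-S_n}+2\sum_{m<n}\eta_me^{-S_m}.
$$
Under $\mathbf P_z^\pi$, the process $Z_m/(ze^{S_m})$ is an average of $z$ i.i.d. martingales of mean $1$. Its variance at time $n$ is at most $V_n/z$. By Doob's inequality, the supremum in the lemma is at most $\mathbf E[1\wedge(\delta^{-2}e^{-bn}V_n)]$.

Let $\varepsilon=(b-a)/3$. With probability tending to $1$,
$$
\max_{m\le n}(-S_m)\le(a+\varepsilon)n\qquad\text{and}\qquad\max_{m<n}\eta_m\le e^{\varepsilon n}.
$$
The first bound follows from the strong law. The second holds because $n\mathbf P(\eta_0>e^{\varepsilon n})\to0$ by (H2). When both hold, $e^{-bn}V_n\le(1+2n)e^{-\varepsilon n}$. The expectation therefore tends to $0$. ∎

## 5. Proof of the theorem

Fix $b>a$ and consider the events
$$
G_{n,j}=\{U_n\ge j,\ X_j>bn,\ Z_j>e^{bn}Z_{j-1}\},\qquad j\ge1.
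$$
On $G_{n,j}$ we have $U_n=j$, so for each $n$ these events are disjoint. For fixed $j$, we have $\mathbf P(U_n\ge j)\to1$. Hence (2), (1) and dominated convergence give
$$
\frac{\mathbf P(G_{n,j})}{A(bn)}=\sum_{k\ge1}\mathbf P(U_n\ge j,\ Z_{j-1}=k)\,\frac{\mathbf P_k(Z_1>ke^{bn},\ X>bn)}{A(bn)}\longrightarrow\kappa_j.\tag{7}
$$

The event $G_{n,j}$ is determined by $f_0,\dots,f_{j-1}$ and $Z_0,\dots,Z_j$. It forces $Z_{j-1}\ge1$, and hence $Z_j>e^{bn}$. Given $G_{n,j}$, the process therefore restarts at time $j$ from more than $e^{bn}$ individuals, in an independent copy of the environment. By Lemma 4, for fixed $j$ and $\delta>0$,
$$
\mathbf P(Z_n>0,\ \Delta_n<\delta\mid G_{n,j})\to1.\tag{8}
$$

Now let $C_n$ be any sequence of events. Intersect $C_n\cap\{Z_n>0\}$ with the disjoint events $G_{n,j}$. Then (7), (8) and Fatou's lemma give
$$
\liminf_{n\to\infty}\frac{\mathbf P(C_n,\ Z_n>0)}{A(an)}\ge\Big(\frac ab\Big)^\beta\sum_{j\ge1}\kappa_j\liminf_{n\to\infty}\mathbf P(C_n\mid G_{n,j}).\tag{9}
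$$
Each assertion follows by choosing $C_n$ in (9) and letting $b\downarrow a$.

**(a)** Take $C_n$ to be the sure event. Then $\liminf\mathbf P(Z_n>0)/A(an)\ge K$. Together with Lemmas 1 and 3, this proves (a).

It follows that the left side of (9) equals $K\liminf_n\mathbf P(C_n\mid Z_n>0)$.

**(b)** Taking $C_n=\{U_n=j\}$, and then its complement, gives
$$
\liminf_n\mathbf P(U_n=j\mid Z_n>0)\ge\frac{\kappa_j}K,\qquad
\liminf_n\mathbf P(U_n\ne j\mid Z_n>0)\ge1-\frac{\kappa_j}K.
$$
This proves the first limit. For the second, take $C_n=\{Z_{U_n}>e^{(a+\delta_n)n}Z_{U_n-1}\}$. This event contains every $G_{n,j}$ once $a+\delta_n\le b$.

**(c)** Take $C_n=\{\Delta_n<\delta\}$ and use (8).

**(d)** Fix $j$ and condition on $G_{n,j}$. By (8), the uniform distance between $\zeta_n$ and
$$
w_{n,j}(t)=\frac{S_{[nt]\vee j}-S_j+ant}{\sigma\sqrt n}
$$
tends to $0$ in probability. The process $w_{n,j}$ is independent of $G_{n,j}$, so the conditioning does not change its law. Under $\mathbf P$, it differs from $(S_{[nt]}+ant)/(\sigma\sqrt n)$ by at most $\max_{i\le j}|S_i|/(\sigma\sqrt n)$, and so converges weakly to $B$ by Donsker's theorem. Thus $\zeta_n\Rightarrow B$ given $G_{n,j}$.

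For an open set $O\subset D[0,1]$, the portmanteau theorem gives $\liminf_n\mathbf P(\zeta_n\in O\mid G_{n,j})\ge\mathbf P(B\in O)$ for every $j$. Taking $C_n=\{\zeta_n\in O\}$ in (9), we obtain
$$
\liminf_n\mathbf P(\zeta_n\in O\mid Z_n>0)\ge\mathbf P(B\in O).
$$
By the portmanteau theorem again, $\zeta_n\Rightarrow B$ given $Z_n>0$.

Finally, $\mathbf P(U_n\le[ns]\mid Z_n>0)\to1$ by (b), since $\sum_j\kappa_j/K=1$. On $\{U_n\le[ns],\,Z_n>0\}$, the second process in (d) equals $\zeta_n(t)-\zeta_n(s)$. The map $w\mapsto(w(t)-w(s))_{s\le t\le1}$ from $D[0,1]$ to $D[s,1]$ is continuous at every continuous path. The continuous mapping theorem completes the proof. ∎
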